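# An elementary proof of the central limit theorem for double Poisson integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Peccati and Taqqu on the asymptotic normality of double Poisson integrals, including its fourth moment criterion and its joint version for a single and a double integral. The proof rests on one identity, obtained by applying Chen's formula for a Poisson variable twice. Tested against an exponential, the identity gives the central limit theorems. Tested against a cube, it gives the fourth moment criterion. We use no decoupling, multiplication formula, chaos expansion or Stein equation. The argument also shows that third-order conditions on the kernels suffice for asymptotic normality.

## 1. Introduction

Let $\widehat N$ be a compensated Poisson measure with control $\mu$, and let $F_n=I_2(f_n)$ be double Wiener–Itô integrals with respect to $\widehat N$, with variances tending to one. Peccati and Taqqu [15, Theorem 2] proved, under their Assumption N, that $F_n$ is asymptotically Gaussian when two contractions of $f_n$ tend to zero. They also related this condition to the convergence $\mathbb E(F_n^4)\to3$, in analogy with the Gaussian result of [13], and they established joint convergence with a single integral [15, Theorem 3]. Our aim is to prove all these statements directly from the definition of $I_1$ and $I_2$.

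The proof in [15] relies on the principle of conditioning and on a resolution of the identity. The shortest later proof we know is that of Peccati, Solé, Taqqu and Utzet [14], extended to vectors in [16]. It combines Stein's method with one Malliavin integration by parts, which leaves the two quantities

$$
\mathbb E\Big|1-\frac12\int (D_xF)^2\,\mu(\mathrm dx)\Big|
\qquad\text{and}\qquad
\int\mathbb E|D_xF|^3\,\mu(\mathrm dx).
$$

To bound them, one expands $(D_xF)^2$ by the multiplication formula, computes the variance of its integral, and estimates the fourth moment of $D_xF$.

Fourth moment theorems for integrals of every order were later obtained through carré du champ operators [4], exchangeable pairs [6], and a Lindeberg comparison with Gaussian chaos [10]; see also [5, 19]. These results are more general than ours, and we do not recover them.

The simplification comes from integrating by parts *twice*. With $u_x=e^{itD_xF}-1$, the second difference of $e^{itF}$ is

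$$
D_xD_y\,e^{itF}=e^{itF}\Big[u_xu_y+e^{it(D_xF+D_yF)}\big(e^{2itf(x,y)}-1\big)\Big].
\tag{1}
$$

Integrate the bracket against $f(x,y)$. The first term is a quadratic form in $u$, so it is controlled by the operator norm of $f$. The second term is $it\operatorname{Var}(F)$, up to a Taylor remainder. The variance thus appears as a constant, and there is no random variance whose concentration has to be proved. The only moments needed for the central limit theorem are second moments of single integrals.

The ingredients are classical.

- The basic identity is Chen's [2]. Its iterated form is a finite-dimensional case of the Last–Penrose formula for chaos kernels [8].
- Differential equations for characteristic functions were used by Tikhomirov [18] and, on Wiener chaos, by Nualart and Ortiz-Latorre [12].
- The closest precedent for our method is the work of Nourdin and Nualart [11], who apply the iterated duality relation to characteristic functions in a Gaussian setting.
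- Eigenvalue and operator norm conditions appear in [1, 3]. See also [7] for quadratic forms under third moment assumptions.
- Passing to the limit from step kernels is standard; see [10, 19] for recent uses in this subject.

Our contribution is to combine these ingredients through (1). The resulting bound, Proposition 3, is new as far as we know.

Section 2 contains the definitions and two elementary lemmas. Section 3 proves the theorems. Section 4, on which nothing else depends, applies the bound to Ornstein–Uhlenbeck Lévy processes.

## 2. Definitions and preliminary results

Let $(Z,\mathcal Z,\mu)$ be a Borel measure space, with $\mu$ $\sigma$-finite and non-atomic. For disjoint sets $B_1,\dots,B_m$ of finite measure, the variables $\xi_j=\widehat N(B_j)$ are independent, and $\xi_j+\mu(B_j)$ is Poisson with mean $\mu(B_j)$. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the appropriate power of $\mu$. The symmetric elements of the real space $L^2(\mu^2)$ form the subspace $L^2_s(\mu^2)$.

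A *step function* and a *step kernel* are functions of the form

$$
g=\sum_j b_j\mathbf 1_{B_j},\qquad
f=\sum_{j,k}a_{jk}\mathbf 1_{B_j\times B_k},\qquad a_{jk}=a_{kj},\quad a_{jj}=0,
\tag{2}
$$

with real coefficients. By refinement, finitely many of them can always be written with the same sets $B_j$. Their integrals are

$$
I_1(g)=\sum_j b_j\xi_j,\qquad I_2(f)=\sum_{j,k}a_{jk}\xi_j\xi_k .
$$

These variables are centered and uncorrelated, with variances $\|g\|_2^2$ and $2\|f\|_2^2$. Step functions are dense in $L^2(\mu)$, step kernels are dense in $L_s^2(\mu^2)$, and $I_1,I_2$ are defined on these spaces by continuity [15, Section 2]. This construction is all that we take for granted about multiple integrals.

For $f\in L^2_s(\mu^2)$, put $r_f(x)=\|f(x,\cdot)\|_2$. The contractions considered in [15] are

$$
f\star_1^1f(x,y)=\int f(x,z)f(y,z)\,\mu(\mathrm dz),\qquad
f\star_2^1f=r_f^2,\qquad
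f\star_1^0f(x,y,z)=f(x,y)f(x,z).
$$

Let $K_f$ be the integral operator with kernel $f$ on the complex space $L^2(\mu)$, and let $\|f\|_{\rm op}$ be its norm. It is self-adjoint, and $K_f^2$ has kernel $f\star_1^1f$. Hence the Cauchy–Schwarz inequality and Fubini's theorem give

$$
\|f\|_{\rm op}^2\le\|f\star_1^1f\|_2\le\|f\|_2^2,\qquad
\|r_f\|_2=\|f\|_2,\qquad
\|f\star_1^0f\|_2=\|f\star_2^1f\|_2=\|r_f\|_4^2 .
\tag{3}
$$

Since $|r_f-r_h|\le r_{f-h}$, the expression

$$
[f]_p=\|f\|_2+\|f\|_p+\|r_f\|_p
$$

is a norm on the kernels for which it is finite.

**Lemma 1.** *Let $p\in\{3,4\}$ and $f\in L^2_s(\mu^2)$. If $[f]_p<\infty$, there are step kernels $f_k$ with $[f_k-f]_p\to0$.*

**Proof.** Take sets $Z_k\uparrow Z$ of finite measure. By dominated convergence, $f\mathbf 1_{\{|f|\le k\}}\mathbf 1_{Z_k\times Z_k}\to f$ in the norm $[\,\cdot\,]_p$. We may therefore assume that $|f|\le M$ and that $f$ vanishes outside $B\times B$, with $\mu(B)<\infty$.

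Take step kernels converging to $f$ in $L^2$, multiply them by $\mathbf 1_{B\times B}$, and clip their values to $[-M,M]$. The results $f_k$ are step kernels and still converge to $f$ in $L^2$. The functions $f_k-f$ and $r_{f_k-f}$ are uniformly bounded and tend to zero in $L^2$, hence also in $L^p$. $\square$

Now fix $g$ and $f$ as in (2), and write $\xi=(\xi_1,\dots,\xi_m)$. Let $G=\Phi(\xi)$, where $\Phi:\mathbb R^m\to\mathbb C$ is continuous with polynomial growth. Define

$$
D_xG=\Phi(\xi+e_j)-\Phi(\xi)\qquad\text{for }x\in B_j,
$$

where $e_j$ is the $j$th basis vector, and set $D_xG=0$ for $x\notin\bigcup_jB_j$. For step functions and kernels, all the $\mu$-integrals below are finite sums.

**Lemma 2.** *With this notation,*

$$
\mathbb E[I_1(g)G]=\int g(x)\,\mathbb E[D_xG]\,\mu(\mathrm dx),\qquad
\mathbb E[I_2(f)G]=\iint f(x,y)\,\mathbb E[D_xD_yG]\,\mu(\mathrm dx)\mu(\mathrm dy).
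\tag{4}
$$

**Proof.** A Poisson variable $P$ with mean $\theta$ satisfies $k\,\mathbb P(P=k)=\theta\,\mathbb P(P=k-1)$. This gives Chen's identity

$$
\mathbb E[(P-\theta)\varphi(P)]=\theta\,\mathbb E[\varphi(P+1)-\varphi(P)].
$$

By independence, $\mathbb E[\xi_kG]=\mu(B_k)\mathbb E[D_yG]$ for $y\in B_k$. If $j\ne k$, then $D_y(\xi_jG)=\xi_jD_yG$, so a second application gives

$$
\mathbb E[\xi_j\xi_kG]=\mu(B_j)\mu(B_k)\,\mathbb E[D_xD_yG],\qquad x\in B_j,\ y\in B_k .
$$

Multiply these two identities by $b_k$ and $a_{jk}$ respectively, and sum. $\square$

We shall take $G=\psi(F)$, with $F=I_1(g)+I_2(f)$. Put

$$
X_x=g(x)+2I_1(f(x,\cdot)).
$$

For $x\in B_j$, replacing $\xi$ by $\xi+e_j$ turns $F$ into $F+X_x$ and $X_y$ into $X_y+2f(x,y)$. Therefore

$$
\begin{aligned}
D_x\psi(F)&=\psi(F+X_x)-\psi(F),\\
D_xD_y\psi(F)&=\psi\big(F+X_x+X_y+2f(x,y)\big)-\psi(F+X_x)-\psi(F+X_y)+\psi(F).
\end{aligned}
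\tag{5}
$$

## 3. Main results: CLTs for single and double Poisson integrals

We first apply (4) and (5) with $\psi(v)=e^{itv}$.

**Proposition 3.** *Let $g\in L^2(\mu)$ and $f\in L^2_s(\mu^2)$. Put $F=I_1(g)+I_2(f)$ and $\sigma^2=\|g\|_2^2+2\|f\|_2^2$. Then*

$$
\big|\mathbb E e^{iF}-e^{-\sigma^2/2}\big|
\le(\sigma+\sigma^2)\|f\|_{\rm op}+\|f\|_3^3+\big(\|g\|_3+2\|r_f\|_3\big)^3 .
\tag{6}
$$

**Proof.** We may assume that the right-hand side is finite. Both sides are continuous when $g$ converges in $L^2\cap L^3$ and $f$ converges in the norm $[\,\cdot\,]_3$. By Lemma 1, it is enough to treat $g$ and $f$ of the form (2).

Let $s(x)^2=\mathbb E X_x^2=g(x)^2+4r_f(x)^2$. Then

$$
\max(|g|,2r_f)\le s\le|g|+2r_f,\qquad \|s\|_2^2\le2\sigma^2 .
$$

For $t\in[0,1]$, put $\phi(t)=\mathbb Ee^{itF}$ and $u_x=e^{itX_x}-1$. By (5), we have $D_xe^{itF}=e^{itF}u_x$, and (1) holds. Lemma 2 then gives

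$$
\phi'(t)=i\,\mathbb E[Fe^{itF}]=i\,\mathbb E\big[e^{itF}(S_1+S_2+S_3)\big],
\tag{7}
$$

where

$$
S_1=\int g(x)u_x\,\mathrm d\mu,\qquad
S_2=\iint f(x,y)u_xu_y\,\mathrm d\mu^2,
$$

$$
S_3=\iint f(x,y)\,e^{it(X_x+X_y)}\big(e^{2itf(x,y)}-1\big)\,\mathrm d\mu^2 .
$$

We estimate these terms using $|e^{iv}-1|\le|v|$ and $|e^{iv}-1-iv|\le v^2/2$.

For $S_1$, note that $\int g(x)X_x\,\mathrm d\mu=\|g\|_2^2+2I_1(K_fg)$ and $\mathbb E|I_1(K_fg)|\le\|K_fg\|_2\le\sigma\|f\|_{\rm op}$. Hence

$$
\mathbb E\big|S_1-it\|g\|_2^2\big|\le2t\sigma\|f\|_{\rm op}+\tfrac12t^2\|s\|_3^3 .
$$

For $S_2$, we have $|S_2|\le\|f\|_{\rm op}\|u\|_2^2$ and $|u_x|\le t|X_x|$. Hence

$$
\mathbb E|S_2|\le2t^2\sigma^2\|f\|_{\rm op}.
$$

For $S_3$, use $|e^{iw}(e^{iv}-1)-iv|\le|vw|+v^2/2$ with $v=2tf(x,y)$ and $w=t(X_x+X_y)$. Since $\mathbb E|X_x|\le s(x)$,

$$
\mathbb E\big|S_3-2it\|f\|_2^2\big|
\le t^2\Big(4\int r_f^2\,s\,\mathrm d\mu+2\|f\|_3^3\Big)
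\le t^2\big(\|s\|_3^3+2\|f\|_3^3\big).
$$

Inserting the three estimates into (7), we obtain

$$
|\phi'(t)+\sigma^2t\,\phi(t)|
\le2(t\sigma+t^2\sigma^2)\|f\|_{\rm op}+2t^2\big(\|f\|_3^3+\|s\|_3^3\big).
$$

Integrating this bound in the identity

$$
\phi(1)-e^{-\sigma^2/2}=\int_0^1e^{\sigma^2(t^2-1)/2}\big(\phi'(t)+\sigma^2t\,\phi(t)\big)\,\mathrm dt
$$

gives (6). $\square$

Next we take $\psi(v)=v^3$. The resulting formula is a known case of the diagram formula (see, e.g., [9]), but it follows from Lemma 2 without any combinatorics.

**Proposition 4.** *Let $f\in L^2_s(\mu^2)$ satisfy $[f]_4<\infty$. Put $F=I_2(f)$, $\sigma^2=2\|f\|_2^2$ and $c=f\star_1^1f$. Then $F\in L^4(\mathbb P)$ and*

$$
\mathbb E(F^4)=3\sigma^4+48\|c\|_2^2+48\|r_f\|_4^4+96\iint f^2c\,\mathrm d\mu^2+8\|f\|_4^4 .
\tag{8}
$$

**Proof.** First let $f$ be a step kernel. Write $W=F+X_x+X_y$ and $d=2f(x,y)$. By (5),

$$
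D_xD_yF^3=6FX_xX_y+3\big(X_x^2X_y+X_xX_y^2\big)+3dW^2+3d^2W+d^3 .
\tag{9}
$$

We have $\mathbb EW=0$ and

$$
\begin{aligned}
\mathbb E[FX_xX_y]&=8\iint f(x,z)f(z,w)f(w,y)\,\mu(\mathrm dz)\mu(\mathrm dw),\\
\mathbb E[X_x^2X_y]&=8\int f(x,z)^2f(y,z)\,\mu(\mathrm dz),\\
\mathbb E[W^2]&=\sigma^2+4r_f(x)^2+4r_f(y)^2+8c(x,y).
\end{aligned}
$$

The first line is (4) with $G=X_xX_y$, because $D_zD_wG=4f(x,z)f(y,w)+4f(x,w)f(y,z)$. The second is (4) with $G=X_x^2$, because $\mathbb E[D_zG]=4f(x,z)^2$. The third follows from the isometry.

By (4) again, $\mathbb E(F^4)=\iint f\,\mathbb E[D_xD_yF^3]\,\mathrm d\mu^2$. The five terms of (9) contribute, in order,

$$
48\|c\|_2^2,\qquad
48\iint f^2c\,\mathrm d\mu^2,\qquad
3\sigma^4+48\|r_f\|_4^4+48\iint f^2c\,\mathrm d\mu^2,\qquad
0,\qquad 8\|f\|_4^4 .
$$

This proves (8) for step kernels.

For the general case, observe that by (3),

$$
\Big|\iint f^2c\,\mathrm d\mu^2\Big|\le\|f\|_4^2\,\|f\|_2^2 ,
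\tag{10}
$$

so the right-hand side of (8) is at most a constant times $[f]_4^4$. Take $f_k$ from Lemma 1. Applying (8) to the step kernels $f_k-f_l$ shows that $I_2(f_k)$ is Cauchy in $L^4(\mathbb P)$, and its limit must be $F$. Moreover, $f_k\star_1^1f_k\to c$ and $f_k^2\to f^2$ in $L^2$, and $r_{f_k}\to r_f$ in $L^4$. Hence (8) passes to the limit. $\square$

We can now prove the theorem of Peccati and Taqqu, under the following hypotheses.

**Assumption N.** *The kernels $f_n\in L^2_s(\mu^2)$ satisfy:*

- (N-i) $f_n\star_2^1f_n\in L^2(\mu)$ *for every* $n$;
- (N-ii) $2\|f_n\|_2^2\to1$;
- (N-iii) $\|f_n\|_4\to0$.

**Remark.** In [15], condition (N-i) also requires $\{\int f_n(z,\cdot)^4\mu(\mathrm dz)\}^{1/2}\in L^1(\mu)$. We do not need this.

**Theorem 5** ([15, Theorem 2]). *Let $F_n=I_2(f_n)$, and suppose that Assumption N holds. Then $f_n\star_1^0f_n\in L^2(\mu^3)$ and $f_n\star_1^1f_n\in L^2_s(\mu^2)$ for every $n$. Consider the conditions*

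$$
\|f_n\star_1^1f_n\|_2\to0\quad\text{and}\quad\|f_n\star_2^1f_n\|_2\to0,
\tag{11}
$$

$$
F_n\xrightarrow{\ \rm law\ }\mathcal N(0,1),
\tag{12}
$$

$$
\mathbb E(F_n^4)\to3 .
\tag{13}
$$

1. *Condition (11) implies (12).*
2. *For all large $n$, $F_n\in L^4(\mathbb P)$. Conditions (11) and (13) are equivalent.*
3. *If $\{F_n^4\}$ is uniformly integrable, then (11), (12) and (13) are equivalent.*

**Remark.** Point 2 is slightly stronger than its counterpart in [15]. There, $F_n\in L^4(\mathbb P)$ is assumed, and the implication from (11) to (13) is stated under uniform integrability.

**Proof of Theorem 5.** The integrability of the contractions follows from (3) and (N-i).

*(Proof of point 1.)* By (3) and the Cauchy–Schwarz inequality,

$$
\|f_n\|_{\rm op}^2\le\|f_n\star_1^1f_n\|_2,\qquad
\|f_n\|_3^3\le\|f_n\|_2\|f_n\|_4^2,\qquad
\|r_{f_n}\|_3^3\le\|f_n\|_2\|f_n\star_2^1f_n\|_2 .
$$

Thus Assumption N and (11) imply

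$$
\|f_n\|_{\rm op}\to0,\qquad\|f_n\|_3\to0,\qquad\|r_{f_n}\|_3\to0 .
\tag{14}
$$

For each $t\in\mathbb R$, Proposition 3 with $g=0$ and $f=tf_n$ gives $\mathbb Ee^{itF_n}\to e^{-t^2/2}$. Lévy's continuity theorem yields (12).

*(Proof of point 2.)* By Assumption N, $[f_n]_4<\infty$ for all large $n$, so Proposition 4 applies. The last two terms of (8) tend to zero by (10), (N-ii) and (N-iii). Therefore

$$
\mathbb E(F_n^4)=3+48\big(\|f_n\star_1^1f_n\|_2^2+\|f_n\star_2^1f_n\|_2^2\big)+o(1),
$$

and (11) is equivalent to (13).

*(Proof of point 3.)* Under uniform integrability, (12) implies (13). Points 1 and 2 give the remaining implications. $\square$

**Example.** The proof of point 1 shows that (N-ii) and (14) alone imply (12). These conditions can hold when Assumption N fails. Let $\mu$ be Lebesgue measure on $\mathbb R$, and put

$$
w_j(x)=2^{-1/2}(x-j)^{-1/4}\mathbf 1_{(j,j+1)}(x),\qquad
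f_n=(2n)^{-1/2}\sum_{j=1}^nw_j\otimes w_j .
$$

The $w_j$ are orthonormal, with disjoint supports, and belong to $L^3\setminus L^4$. Hence $2\|f_n\|_2^2=1$, and each of $\|f_n\|_{\rm op}$, $\|f_n\|_3^3$ and $\|r_{f_n}\|_3^3$ is a constant multiple of $n^{-1/2}$. So (12) holds, although $\|f_n\|_4=\|f_n\star_2^1f_n\|_2=\infty$ for every $n$.

The joint limit theorem requires no further estimate.

**Theorem 6** ([15, Theorem 3]). *Let $g_n\in L^2(\mu)\cap L^3(\mu)$ satisfy $\|g_n\|_2\to1$ and $\|g_n\|_3\to0$.*

(A) *The sequence $I_1(g_n)$ converges in law to $\mathcal N(0,1)$.*

(B) *If $(f_n)$ satisfies Assumption N and (11), or merely (N-ii) and (14), then $(I_2(f_n),I_1(g_n))$ converges in law to a pair of independent standard Gaussian variables.*

**Proof.** For (A), apply Proposition 3 with $g=tg_n$ and $f=0$. For (B), condition (14) holds in either case. Given $\alpha,\beta\in\mathbb R$, Proposition 3 with $f=\alpha f_n$ and $g=\beta g_n$ gives

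$$
\mathbb E\exp\big(i\alpha I_2(f_n)+i\beta I_1(g_n)\big)\to e^{-(\alpha^2+\beta^2)/2}. \qquad\square
$$

## 4. Application: Ornstein–Uhlenbeck Lévy processes

The quantities in (6) can often be estimated from a pointwise bound on the kernel, without computing any contraction. We illustrate this on the quadratic functional of [15, Section 4.1].

Let $Z=\mathbb R^2$ and $\mu(\mathrm du,\mathrm dx)=\nu(\mathrm du)\,\mathrm dx$. Put $m_j=\int|u|^j\nu(\mathrm du)$, and assume that $m_2=1$ and $m_6<\infty$. For $\lambda>0$, define

$$
Y_t=I_1(h_t),\qquad h_t(u,x)=\sqrt{2\lambda}\,u\,e^{-\lambda(t-x)}\mathbf 1_{\{x\le t\}} .
$$

**Corollary 7.** *As $T\to\infty$,*

$$
\sqrt T\Big(\frac1T\int_0^TY_t^2\,\mathrm dt-1\Big)\xrightarrow{\ \rm law\ }\mathcal N\Big(0,\ \frac2\lambda+m_4\Big).
$$

**Proof.** We use the classical identity $I_1(h)^2=\|h\|_2^2+I_1(h^2)+I_2(h\otimes h)$, valid for $h\in L^2\cap L^4$ (see [17]). It shows that the left-hand side equals $I_1(g_T)+I_2(f_T)$, where

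$$
g_T=T^{-1/2}\int_0^Th_t^2\,\mathrm dt,\qquad f_T=T^{-1/2}\int_0^Th_t\otimes h_t\,\mathrm dt .
$$

Since $\langle h_s,h_t\rangle=e^{-\lambda|t-s|}$ and $\langle h_s^2,h_t^2\rangle=m_4\lambda e^{-2\lambda|t-s|}$, we have $2\|f_T\|_2^2\to2/\lambda$ and $\|g_T\|_2^2\to m_4$.

Moreover, $f_T(u,x;u',x')=uu'k_T(x,x')$ and $g_T(u,x)=u^2k_T(x,x)$, with

$$
0\le k_T(x,x')\le T^{-1/2}e^{-\lambda|x-x'|}.
$$

Young's convolution inequality gives $\|f_T\|_{\rm op}\le2/(\lambda\sqrt T)$. The same pointwise bound gives

$$
\|f_T\|_3^3\le\frac{m_3^2\|f_T\|_2^2}{\sqrt T},\qquad
\|r_{f_T}\|_3^3\le\frac{m_3\|f_T\|_2^2}{\sqrt{\lambda T}},\qquad
\|g_T\|_3^3\le\frac{m_6\|g_T\|_2^2}{m_4\sqrt T}.
$$

Apply Proposition 3 to $(\theta g_T,\theta f_T)$ for each $\theta\in\mathbb R$. $\square$

**Remark.** The limiting variance is printed as $1/\lambda+m_4$ in [15, Theorem 5]. The computation above shows that its first term should be $2/\lambda$.
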